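\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,url}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Eroding neighborhoods in digraphs without short cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that minimum outdegree $0.34271n$ forces an oriented triangle in an
$n$-vertex digraph. This improves the bound $0.3465n$ of Hladk\'y, Kr\'al' and
Norin, but it does not reach the bound $0.3388n$ announced by de Joannis de
Verclos, Sereni and Volec. The proof is short, needs no computer, and applies to
every cycle length. For instance, minimum outdegree $0.2611n$ forces a cycle of
length at most four.
\end{abstract}

\maketitle

\section{Introduction}

In 1978, Caccetta and H\"aggkvist~\cite{CH} proposed the following relation
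between the outdegrees of a digraph and the length of its shortest cycle (our
terminology is fixed in Section~\ref{sec:notation}).

\begin{conjecture}\label{conj:CH}
If all vertices of an $n$-vertex digraph have outdegree at least $r\ge1$, then the
digraph has a cycle of length at most $\lceil n/r\rceil$.
\end{conjecture}

Shen~\cite{Shen02} proved this up to an additive term of $73$ in the length, so
the conjecture is least understood for short cycles. The best known case asks
whether minimum outdegree $n/3$ forces a triangle. We prove the following.

\begin{theorem}\label{thm:main}
An $n$-vertex digraph whose minimum outdegree is at least $0.34271n$ has a
triangle.
\end{theorem}

Earlier constants are due to Caccetta and H\"aggkvist~\cite{CH} ($0.3820$),
Bondy~\cite{Bondy} ($0.3798$), Shen~\cite{Shen98} ($0.3543$), Hamburger, Haxell and
Kostochka~\cite{HHK} ($0.3532$), and Hladk\'y, Kr\'al' and Norin~\cite{HKN}
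($0.3465$). The last one, obtained with flag algebras, is the smallest constant
for which we know a published proof. It is reported in~\cite{HKN} that de Joannis
de Verclos, Sereni and Volec reached $0.3388$ by a larger flag algebra computation.
\emph{Theorem~\ref{thm:main} falls short of that announced value}, and we do not
settle any case of Conjecture~\ref{conj:CH}. If the indegrees are also at least
$n/3$, then a triangle exists by OpenAI's recent proof of Seymour's second
neighborhood conjecture~\cite{OpenAI}. We assume nothing about indegrees.

Our argument gives two further results. The first trades minimum outdegree for
average outdegree. It applies at and below the conjectured threshold, so it does
not follow from any of the bounds above.

\begin{theorem}\label{thm:average}
If a triangle-free $n$-vertex digraph has minimum outdegree $r$ and average
outdegree $d$, then $r+1.088\,d<0.716\,n$. In particular, minimum outdegree at
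least $n/3$ and average outdegree at least $0.352n$ force a triangle.
\end{theorem}

The second extends Theorem~\ref{thm:main} to all lengths. Let $c_k$ be the supremum
of the ratio of the minimum outdegree to the order, taken over all digraphs with
no cycle of length at most $k$. Conjecture~\ref{conj:CH} predicts $c_k=1/k$.

\begin{theorem}\label{thm:general}
Let $k\ge3$ and $\lambda=1-c_k$. Then
\begin{equation}\label{eq:general}
(1-\lambda+2\lambda^2)
\bigl(\lambda^{\lfloor k/2\rfloor-1}+\lambda^{\lceil k/2\rceil-1}\bigr)\ge2\;.
\end{equation}
Consequently, $c_3<0.34271$, $c_4<0.2611$, $c_5<0.2193$, $c_6<0.1864$,
$c_7<0.1645$ and $c_8<0.1460$.
\end{theorem}

For comparison, Liang and Xu~\cite{LX} proved $c_4\le0.28866$, and Ismailescu, Lee
and Yang~\cite{ILY} used similar counting for longer cycles. A lemma of Grzesik and
Volec~\cite{GV} (see also~\cite{GJK}) gives $c_{3m}\le1-0.6535^{1/m}$, and hence
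$c_6\le0.1917$. As far as we know, the bounds in Theorem~\ref{thm:general} are the
best available for $4\le k\le8$.

The proof has two ingredients. One is the inductive expansion estimate used
in~\cite{CH,Shen98,HKN}. The other is a monotone way of shrinking vertex sets, which
we call erosion. It rests on standard properties of parametric submodular
optimization~\cite{Fujishige,Topkis}. The idea of advancing the two coordinates of
a pair of vertices in opposite directions, and of comparing the two intermediate
sets of pairs, comes from the pruning lemma in~\cite{OpenAI}. Our key inequality can
be viewed as a weighted form of the rank inequality in the proof of that lemma.
Bourneuf, Charbit, Coulomb and Thomass\'e~\cite{BCCT} showed that submodularity can
replace linear algebra in the proof of Seymour's conjecture. What we add is a
weight that matches the expansion estimate. It lets us apply the estimate twice,
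with a total error that is quadratic in $c_k$. No result from these papers is
needed in the proofs.

Section~\ref{sec:notation} introduces the notation and erosion. In
Section~\ref{sec:struct} we state the key Theorem~\ref{thm:key} and deduce the three
theorems above. Theorem~\ref{thm:key} is proved in Section~\ref{sec:proof}.

\section{Notation}\label{sec:notation}

\emph{Digraphs} are finite and nonempty, and any two vertices are joined by at most
one edge. There are no loops. Cycles and paths are always directed, and a
\emph{triangle} is a cycle of length three. For a digraph $D$ with vertex set $V$,
we write $\Gamma^+(v)$ and $\Gamma^-(v)$ for the sets of outneighbors and inneighbors
of $v$, and $\delta^+(D)$ for the minimum outdegree. For $S\subseteq V$, put
$$\Gamma^+[S]=S\cup\bigcup_{v\in S}\Gamma^+(v)\qquad\text{and}\qquad
\Gamma^-[S]=S\cup\bigcup_{v\in S}\Gamma^-(v)\;.$$
We abbreviate $\Gamma^\pm[\{v\}]$ to $\Gamma^\pm[v]$.

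\subsection{Balls}
Let $B_j^+(v)$ be the set of vertices reachable from $v$ by a path of length at most
$j$, and let $B_j^-(v)$ be the set of vertices from which $v$ is so reachable. Both
sets contain $v$. Counting ordered pairs in two ways allows us to define
$$m_j=\sum_{v\in V}|B_j^+(v)|=\sum_{v\in V}|B_j^-(v)|\;.$$
If $D$ has $n$ vertices and no cycle of length at most $a+b$, then
$B_a^+(v)\cap B_b^-(v)=\{v\}$ for every $v$. In that case
\begin{equation}\label{eq:disjoint}
m_a+m_b\le n^2+n\;.
\end{equation}

\subsection{Erosion}\label{sec:erosion}
Fix a digraph $D$ and a real number $\lambda\in(0,1]$. For $K,I\subseteq V$ and
$t\in[0,1]$, let
$$f_t^K(I)=t|I|-\lambda\,|K\cap\Gamma^-[I]|\;.$$
For $J\subseteq V$, a set $I\subseteq J$ is \emph{$t$-optimal for $(J,K)$} if it
maximizes $f_t^K$ among the subsets of $J$. The \emph{erosion} $E_t(J,K)$ of $J$ by
$K$ is the union of all such sets. We also put
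$$e(J,K)=\max_{I\subseteq J}f_1^K(I)\;.$$

\begin{lemma}\label{lem:erosion}
Let $J,J',K,K'\subseteq V$ and $t\in(0,1)$.
\begin{enumerate}
\item[a)] If $J\subseteq J'$ and $K\supseteq K'$, then
$E_t(J,K)\subseteq E_t(J',K')$.
\item[b)] If $x\in J$ and $K\cap\Gamma^-[x]=\emptyset$, then $x\in E_t(J,K)$.
\item[c)] We have $\int_0^1|E_s(J,K)|\,ds=e(J,K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $J\subseteq J'$ and $K\supseteq K'$. Let $I$ be $t$-optimal for $(J,K)$,
and let $I'$ be $t$-optimal for $(J',K')$. From $f_t^K(I)\ge f_t^K(I\cap I')$ we get
$$t|I\setminus I'|
\ge\lambda\bigl|K\cap(\Gamma^-[I]\setminus\Gamma^-[I\cap I'])\bigr|
\ge\lambda\bigl|K'\cap(\Gamma^-[I]\setminus\Gamma^-[I'])\bigr|\;.$$
This says that $f_t^{K'}(I\cup I')\ge f_t^{K'}(I')$. So $I\cup I'$ is $t$-optimal
for $(J',K')$, which proves~a). The case $(J',K')=(J,K)$ shows that a union of
$t$-optimal sets is $t$-optimal. In particular, $E_t(J,K)$ is $t$-optimal for
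$(J,K)$.

For b), adding $x$ to a set that does not contain it increases $f_t^K$ by $t>0$.
Hence $x$ lies in every $t$-optimal set.

For c), consider $h(s)=\max_{I\subseteq J}f_s^K(I)$. It is the maximum of finitely
many affine functions of $s$, and it satisfies $h(0)=0$ and $h(1)=e(J,K)$. At a point
$s\in(0,1)$ where $h$ is differentiable, every affine function attaining the maximum
has slope $h'(s)$. Therefore $h'(s)=|E_s(J,K)|$ for all but finitely many $s$, and
c) follows by integration.
\end{proof}

\section{Structure of digraphs without short cycles}\label{sec:struct}

We begin with two well-known observations. Replace each vertex of a digraph by an
independent set of a fixed size, and each edge by all edges in the same direction
between the corresponding sets. A cycle of the new digraph projects to a closed walk
of the same length in the old one. This yields the first observation.

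\begin{obs}\label{obs:blowup}
For every $k\ge3$ and $\varepsilon>0$, there is a digraph $D$ of order
$n\ge1/\varepsilon$ with no cycle of length at most $k$ and with
$\delta^+(D)\ge(c_k-\varepsilon)n$.
\end{obs}

The second is the expansion estimate.

\begin{obs}\label{obs:expansion}
If $D$ has no cycle of length at most $k$, then every nonempty set $S$ of its
vertices satisfies $|\Gamma^+[S]|\ge\delta^+(D)+(1-c_k)|S|$.
\end{obs}

Indeed, by the definition of $c_k$, some vertex of $S$ has at most $c_k|S|$
outneighbors in $S$. It then has at least $\delta^+(D)-c_k|S|$ outneighbors outside
$S$. Note also that $c_k\le1/2$, since a digraph of order $n$ has fewer than $n^2/2$
edges.

\subsection{Growth of balls}
Our main technical result says that expansion forces the balls to grow faster, on
average, than a direct application of Observation~\ref{obs:expansion} shows.

\begin{theorem}\label{thm:key}
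Let $j\ge1$ and $\lambda\in(0,1]$. Let $D$ be an $n$-vertex digraph with no cycle of
length at most $2j$, and let $r=\delta^+(D)$. Suppose that
\begin{equation}\label{eq:expansion}
|\Gamma^+[S]|\ge r+\lambda|S|\qquad\text{for every nonempty }S\subseteq V(D)\;.
\end{equation}
Then
\begin{equation}\label{eq:key}
2\lambda\, m_{j+1}\ge2rn-(1-\lambda)^2n^2+\lambda^2(2m_j-n)\;.
\end{equation}
\end{theorem}

We postpone the proof to Section~\ref{sec:proof} and first derive the results stated
in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Put $a=\lfloor k/2\rfloor$, $b=\lceil k/2\rceil$ and $\lambda=1-c_k\in[1/2,1]$.
Define
$$z_1=1-\lambda\qquad\text{and}\qquad
z_{j+1}=\lambda z_j+\frac{1-\lambda^2}{2\lambda}\;.$$
Induction on $j$ gives
\begin{equation}\label{eq:closed}
2\lambda z_j=1+\lambda-(1-\lambda+2\lambda^2)\lambda^{j-1}\;.
\end{equation}

Fix $\varepsilon>0$, take $D$ from Observation~\ref{obs:blowup}, and write
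$\beta_j=m_j/n^2$. Then $\beta_1\ge r/n\ge1-\lambda-\varepsilon$, where
$r=\delta^+(D)$. By Observation~\ref{obs:expansion}, Theorem~\ref{thm:key} applies
for $1\le j\le a$. Dividing~\eqref{eq:key} by $n^2$ gives
$$2\lambda\beta_{j+1}
\ge2(1-\lambda-\varepsilon)-(1-\lambda)^2+2\lambda^2\beta_j-\varepsilon
=1-\lambda^2+2\lambda^2\beta_j-3\varepsilon\;.$$
As $1/2\le\lambda\le1$, it follows that $\beta_j\ge z_j-3j\varepsilon$ for
$1\le j\le a+1$. On the other hand, $\beta_a+\beta_b\le1+\varepsilon$
by~\eqref{eq:disjoint}. Letting $\varepsilon$ tend to zero, we obtain $z_a+z_b\le1$.
By~\eqref{eq:closed}, this is~\eqref{eq:general}.

Denote the left side of~\eqref{eq:general} by $F_k(\lambda)$. The function $F_k$ is
increasing on $[1/2,1]$, so $F_k(\lambda_0)<2$ with $\lambda_0\in[1/2,1]$ implies
$c_k<1-\lambda_0$. The following values, with the last row rounded up, give the
stated constants.
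$$\begin{array}{c|cccccc}
k&3&4&5&6&7&8\\ \hline
\lambda_0&0.65729&0.7389&0.7807&0.8136&0.8355&0.8540\\
F_k(\lambda_0)&1.99997&1.9996&1.9995&1.9995&1.9997&1.9989
\end{array}$$
Finally, $c_3<0.34271$ implies Theorem~\ref{thm:main}.
\end{proof}

For $k=3$, inequality~\eqref{eq:general} reads $2\lambda^3+\lambda^2\ge1$. The exact
bound on $c_3$ is thus one minus the real root of $2x^3+x^2-1$, which is
approximately $0.342702$.

\begin{proof}[Proof of Theorem~\ref{thm:average}]
Let $\lambda=0.657$. Since $\lambda<1-c_3$, Observation~\ref{obs:expansion}
gives~\eqref{eq:expansion}. We have $m_1=n+dn$, and so $m_2\le n^2-dn$
by~\eqref{eq:disjoint}. Theorem~\ref{thm:key} with $j=1$ yields
$$2\lambda(n^2-dn)\ge2rn-(1-\lambda)^2n^2+\lambda^2(n+2dn)\;.$$
Hence $r+\lambda(1+\lambda)d<(1+\lambda^2)n/2$. Here $\lambda(1+\lambda)>1.088$ and
$(1+\lambda^2)/2<0.716$. The last assertion holds because
$1/3+1.088\cdot0.352>0.716$.
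\end{proof}

\section{Proof of Theorem~\ref{thm:key}}\label{sec:proof}

Throughout this section, $D$, $j$, $r$ and $\lambda$ are as in
Theorem~\ref{thm:key}, and $V=V(D)$. Erosions are taken with this value of
$\lambda$. We attach two erosions to each vertex, bound the size of one from below
and the size of the other from above, and then compare them.

\subsection{Notation}
For $v\in V$, let
\begin{align*}
J_v&=V\setminus B_{j+1}^+(v)\;,& K_v&=V\setminus B_j^-(v)\;,\\
J'_v&=V\setminus B_j^+(v)\;,& K'_v&=V\setminus B_{j+1}^-(v)\;.
\end{align*}
If $u\in\Gamma^+[y]$, then $B_j^+(u)\subseteq B_{j+1}^+(y)$ and
$B_j^-(y)\subseteq B_{j+1}^-(u)$. In other words,
\begin{equation}\label{eq:nested}
J_y\subseteq J'_u\quad\text{and}\quad K_y\supseteq K'_u
\qquad\text{whenever }u\in\Gamma^+[y]\;.
\end{equation}

\subsection{The smaller erosions}
The first estimate uses only the absence of short cycles.

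\begin{lemma}\label{lem:lower}
We have $\sum_{y\in V}e(J_y,K_y)\ge n^2-m_{j+1}-\lambda(n^2+n-2m_j)$.
\end{lemma}

\begin{proof}
Fix $y\in V$. A vertex of $B_j^+(y)$ lies in $B_{j+1}^+(y)$ together with all its
outneighbors, so it does not belong to $\Gamma^-[J_y]$. Thus
$$K_y\cap\Gamma^-[J_y]\subseteq V\setminus\bigl(B_j^+(y)\cup B_j^-(y)\bigr)\;.$$
The two balls on the right share only $y$, because $D$ has no cycle of length at
most $2j$. Taking $I=J_y$ in the definition of $e(J_y,K_y)$, we get
$$e(J_y,K_y)\ge n-|B_{j+1}^+(y)|-\lambda\bigl(n+1-|B_j^+(y)|-|B_j^-(y)|\bigr)\;.$$
Summing over $y$ proves the lemma.
\end{proof}

\subsection{The larger erosions}
We now use expansion for the first time.

\begin{lemma}\label{lem:upper}
We have $\sum_{u\in V}e(J'_u,K'_u)\le n^2-rn-\lambda(n^2-m_{j+1})$.
\end{lemma}

\begin{proof}
Fix $u\in V$ and $I\subseteq J'_u$, and put $S=K'_u\setminus\Gamma^-[I]$. We claim
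that
\begin{equation}\label{eq:IS}
|I|+\lambda|S|\le n-r\;.
\end{equation}
If $S$ is empty, this holds because $I$ is disjoint from $\Gamma^+(u)$. Otherwise,
note that no vertex of $S$ lies in $I$ or has an outneighbor in $I$. So $I$ is
disjoint from $\Gamma^+[S]$, and~\eqref{eq:IS} follows from~\eqref{eq:expansion}.

By~\eqref{eq:IS},
$$f_1^{K'_u}(I)=|I|-\lambda\bigl(|K'_u|-|S|\bigr)
\le n-r-\lambda\bigl(n-|B_{j+1}^-(u)|\bigr)\;.$$
It remains to maximize over $I$ and sum over $u$.
\end{proof}

\subsection{Comparing the erosions}
The second use of expansion is for the set of vertices whose erosion contains a
given vertex.

\begin{lemma}\label{lem:compare}
We have $\sum_{u\in V}e(J'_u,K'_u)\ge rn+\lambda\sum_{y\in V}e(J_y,K_y)$.
\end{lemma}

\begin{proof}
For $x\in V$ and $t\in(0,1)$, let
$$Y_{x,t}=\{y\in V: x\in E_t(J_y,K_y)\}\qquad\text{and}\qquad
U_{x,t}=\{u\in V: x\in E_t(J'_u,K'_u)\}\;.$$
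Lemma~\ref{lem:erosion}~a) and~\eqref{eq:nested} give
$\Gamma^+[Y_{x,t}]\subseteq U_{x,t}$.

We also have $\Gamma^+(x)\subseteq U_{x,t}$. To see this, let $u\in\Gamma^+(x)$.
Since $D$ has no cycle of length at most $j+1\le2j$, the vertex $x$ lies in $J'_u$.
Moreover, $\Gamma^-[x]\subseteq B_2^-(u)\subseteq B_{j+1}^-(u)$, so $\Gamma^-[x]$ is
disjoint from $K'_u$. Lemma~\ref{lem:erosion}~b) now shows that $u\in U_{x,t}$.

It follows that
\begin{equation}\label{eq:row}
|U_{x,t}|\ge r+\lambda|Y_{x,t}|\;.
\end{equation}
Indeed, if $Y_{x,t}$ is nonempty, we combine the first inclusion
with~\eqref{eq:expansion}, and if it is empty, we use the second inclusion.
Summing~\eqref{eq:row} over $x$, we obtain
$$\sum_{u\in V}|E_t(J'_u,K'_u)|\ge rn+\lambda\sum_{y\in V}|E_t(J_y,K_y)|\;.$$
Integrating over $t\in(0,1)$ and applying Lemma~\ref{lem:erosion}~c) completes the
proof.
\end{proof}

\subsection{Putting the estimates together}
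By Lemmas~\ref{lem:lower}, \ref{lem:upper} and~\ref{lem:compare},
$$n^2-rn-\lambda(n^2-m_{j+1})
\ge rn+\lambda(n^2-m_{j+1})-\lambda^2(n^2+n-2m_j)\;.$$
Rearranging gives~\eqref{eq:key}, and Theorem~\ref{thm:key} is proved. \qed

\section{Concluding remarks}

\subsection{The remaining gap}
Write $c=c_3$. The case $k=3$ of~\eqref{eq:general} is equivalent to
$$3c-1\le\frac{c^2(1-2c)}{2(1-c)}\;,$$
whereas Conjecture~\ref{conj:CH} asks for $3c-1\le0$. Applying
Observation~\ref{obs:expansion} once, to the outneighborhood of each vertex, gives
only $3c-1\le c^2$, which is the original bound of Caccetta and H\"aggkvist. Erosion
thus divides the error term by about four.

The error that remains comes from the factor $1-c_3$ in
Observation~\ref{obs:expansion}. This factor cannot be raised above $2/3$ for all
sets. In an iterated blow-up of the $4$-cycle, the outdegree is close to $n/3$, and
each of the four parts $S$ has $|S|=n/4$ and $|\Gamma^+[S]|=n/2$. To do better one
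would have to show that the sets appearing in~\eqref{eq:IS} and~\eqref{eq:row} cannot
be nearly tight for~\eqref{eq:expansion} on average. We have not been able to prove
this in a form strong enough to go below $0.3388$.

\subsection{Longer cycles}
For large $k$ it is better to pass to powers of the digraph, as in the lemma of
Grzesik and Volec~\cite{GV}. Suppose that $D$ has no cycle of length at most $3m$, and
let $\lambda=1-c_{3m}$. Observation~\ref{obs:expansion} gives
$|B_m^+(v)|\ge\delta^+(D)(1+\lambda+\dots+\lambda^{m-1})$ for every $v$. Joining each
$v$ to all other vertices of $B_m^+(v)$ produces a triangle-free digraph, so
Observation~\ref{obs:blowup} yields $1-\lambda^m\le c_3$. With Theorem~\ref{thm:general}
we obtain
$$c_{3m}<1-0.65729^{1/m}\qquad\text{for every }m\ge1\;.$$
For very large $k$, Shen's additive bound~\cite{Shen02} is stronger than both this
estimate and~\eqref{eq:general}.

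\end{document}
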